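\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bfF}{{\boldsymbol F}}
\newcommand{\bfG}{{\boldsymbol G}}
\newcommand{\bfP}{{\boldsymbol P}}
\newcommand{\bfX}{{\boldsymbol X}}
\newcommand{\bfp}{{\boldsymbol p}}
\newcommand{\bfw}{{\boldsymbol w}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\bfy}{{\boldsymbol y}}
\newcommand{\bfz}{{\boldsymbol z}}
\newcommand{\bfgamma}{{\boldsymbol\gamma}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
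\newcommand{\h}{\mathrm h}
\newcommand{\hcan}{\widehat{\mathrm h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Polynomial Orbits on Varieties]
{Uniform Bounds for Intersections of Polynomial Orbits with Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a uniform dynamical Mordell--Lang theorem for polynomial systems
with diagonal leading part: a nonperiodic curve with a diagonal branch at
infinity contains a bounded number of points of every complex orbit.

We also confirm the expectation of D'Andrea, Ostafe, Shparlinski and Sombra
that such a bound exists for a generic polynomial system and a generic
variety of any dimension, and we find its optimal value. Both results apply
to orbits modulo primes.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of times that an orbit of a polynomial
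dynamical system can visit a given variety. We look for bounds that do not
depend on the initial point.

Let
$$
\bfF=(F_1,\ldots,F_m),\qquad F_1,\ldots,F_m\in\C[\bfX],
$$
be a system of polynomials in the variables $\bfX=(X_1,\ldots,X_m)$, let
$\bfF^{(n)}$ be its $n$th iterate, and let $V\subset\A^m$ be a variety.
Following D'Andrea, Ostafe, Shparlinski and Sombra~\cite[\S6]{DOSS}, we call
the pair $(\bfF,V)$ \emph{$L$-uniformly bounded} if
$$
\#\{n\ge0\mid \bfF^{(n)}(\bfx)\in V\}\le L\qquad\text{for all }\bfx\in\C^m.
$$
They use this uniform version of the dynamical Mordell--Lang conjecture as a
hypothesis in their study of orbits modulo primes. They expect it to hold
generically, and point out the difficulty of proving it for general classes
of systems. For their application, the bound has to cover algebraic points of
arbitrary degree.

For a single orbit, the dynamical Mordell--Lang conjecture is known for
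\'etale maps~\cite{BGT}, for lines under coordinatewise polynomial
maps~\cite{GTZ1,GTZ2}, for polynomial maps of the plane~\cite{Xie}, and for
generic endomorphisms of projective space~\cite{Fak}. Recently, Yang and
Zheng~\cite{YZ1,YZ2,YZ3} have studied curves in $\A^m$. In particular,
\cite{YZ1} treats the systems $F_i=X_i^d+G_i$ with $\deg G_i\le d-3$, for
curves all of whose points at infinity satisfy $X_1\cdots X_m\ne0$.

Much less is known about uniformity. Linear systems are covered by Schmidt's
theorem on recurrence sequences~\cite{Schm}, and there are results for
monomial systems in~\cite{OstSha,SiVi}. The bounds of~\cite{BGS} are uniform
in a family of varieties, but the orbit is fixed.

Our main result, Theorem~\ref{thm:main}, gives a bound valid for all complex
orbits of the systems $F_i=X_i^d+G_i$, with arbitrary lower order terms in all
the variables. It applies to every nonperiodic curve with at least one point
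at infinity where $X_1\cdots X_m\neq0$. We also allow weights, and so we cover
coordinatewise polynomials of equal degree and every nonperiodic curve on
which the coordinates have a common pole.

The usual route to finiteness is to pull back the curve and apply Siegel's
theorem, see~\cite{GTZ1,Xie,YZ1}. The number of solutions then depends on the
field of definition of the orbit. We also pull back the curve, to a depth that
depends on this field, and then apply Roth's method directly. The relevant
branches at infinity are defined over Kummer extensions, and the compositum of
any number of them has degree bounded by a fixed power of the individual
degrees. This lets Roth's method work with a number of points that does not
depend on the field. Roots of high order were used in the Thue--Siegel method,
in a different way, by Bombieri~\cite{Bom}. For the points of small height we
follow Dujardin, Favre and Ruggiero~\cite{DFR}.

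We then turn to generic systems, using elementary local arguments.
Theorem~\ref{thm:generic} and Corollary~\ref{cor:generic} show that a very
general system of any given degrees and a very general complete intersection
of codimension $e$ form a $\lfloor m/e\rfloor$-uniformly bounded pair, and
that this bound is optimal. The same bound holds for a positive proportion of
pairs over $\Q$. When the degrees of the $F_i$ are distinct, the bound
$\lceil m/e\rceil$ holds for almost all pairs over $\Z$.
Theorem~\ref{thm:plane} treats almost all pairs over $\Q$ in the plane, also
for equal degrees.

Finally, Theorem~\ref{thm:modp} gives the consequences for orbits modulo
primes. We do not settle the uniform problem for arbitrary pairs, and the
remaining cases are discussed in~\S\ref{sec:rem}.

\section{Orbits of Diagonal Systems on Curves}

\subsection{General notation}

We write $\Orb_\bfF(\bfx)=\{\bfF^{(n)}(\bfx)\mid n\ge0\}$. An irreducible
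curve $V$ is \emph{periodic} if $\bfF^{(r)}(V)=V$ for some $r\ge1$, and
\emph{preperiodic} if some $\bfF^{(k)}(V)$ is periodic.

A \emph{place} $v$ is an absolute value on $\Qb$ extending one of the standard
absolute values of $\Q$, and $\C_v$ is the corresponding completion. We denote
by $\h$ the absolute logarithmic Weil height of a number, of a point, or of
the vector of coefficients of a system of polynomials. For a nonzero element
$\beta$ of a number field $K$ we have Liouville's inequality
\begin{equation}\label{eq:Liou}
\bigl|\log|\beta|_v\bigr|\le[K:\Q]\,\h(\beta).
\end{equation}

\subsection{Definitions and main result}

Let $\bfw=(w_1,\ldots,w_m)$ be a vector of positive integers, and give the
variable $X_i$ the weight $w_i$. A \emph{branch at infinity} of an irreducible
curve is a point of its smooth projective model at which some coordinate has
a pole.

\begin{definition}
The system $\bfF$ is \emph{$\bfw$-diagonal of degree $d\ge2$} if
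$$
F_i=a_iX_i^d+G_i,\qquad i=1,\ldots,m,
$$
where $a_i\neq0$ and all monomials of $G_i$ have weight less than $dw_i$. A
branch at infinity is \emph{diagonal} if the vector of the orders of the poles
of $X_1,\ldots,X_m$ at this branch is a positive multiple of $\bfw$.
\end{definition}

A system $(f_1(X_1),\ldots,f_m(X_m))$ of polynomials of degree $d$ is
$\bfw$-diagonal for every $\bfw$.

\begin{theorem}\label{thm:main}
Let $\bfF\in\Qb[\bfX]^m$ be $\bfw$-diagonal, and let $V\subset\A^m$ be an
irreducible curve over $\Qb$ that has a diagonal branch and is not periodic.
Then there is $L=L(\bfF,V)$ such that
$$
\#\bigl(\Orb_\bfF(\bfx)\cap V\bigr)\le L\qquad\text{for all }\bfx\in\C^m.
$$
In particular, if $V$ contains no periodic point, then $(\bfF,V)$ is
$L$-uniformly bounded.
\end{theorem}

\subsection{Preliminaries}

After rescaling the variables we assume that all $a_i=1$. In the rest of this
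section, $c$ and $C$ denote positive constants that may change at each
occurrence. They depend only on $\bfF$, $\bfw$ and $V$, and never on the orbit
or on the place.

Put $\|\bfx\|_v=\max\{1,|x_1|_v^{1/w_1},\ldots,|x_m|_v^{1/w_m}\}$. The map
$\bfF$ is finite, and
$$
\log\|\bfF(\bfx)\|_v=d\log\|\bfx\|_v+O(1),
$$
with no error term above all but finitely many primes. So we have the Green
functions $g_v=\lim d^{-n}\log\|\bfF^{(n)}\|_v\ge0$. Their usual weighted sum
is the canonical height $\hcan\ge0$, which satisfies
$$
\hcan(\bfF(\bfx))=d\,\hcan(\bfx),\qquad
c\,\h(\bfx)-C\le\hcan(\bfx)\le\h(\bfx)+C.
$$

We use the \emph{arithmetic B\'ezout inequality} in the following form,
see~\cite[Corollary~2.11]{KPS}. An isolated zero of a system of polynomials in
$\bfX$ over a number field $K$, of degree at most $D$ and height at most $H$,
has degree at most $D^m$ over $K$ and height at most $CD^m(H+1)$.

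\begin{lemma}\label{lem:two}
If $\bfx$ and $\bfF^{(r)}(\bfx)$ lie in $V$, with $r\ge1$, then $\bfx$ is
algebraic, of degree and height at most $C^r$.
\end{lemma}

\begin{proof}
Since $\bfF^{(r)}(V)\ne V$, there are finitely many such points. They are
defined by equations of degree and height at most $C^r$, as
in~\cite[\S3]{DOSS}, and we apply the arithmetic B\'ezout inequality.
\end{proof}

The next estimates do not depend on $k$.

\begin{lemma}\label{lem:curves}
Let $W$ be an irreducible curve of degree $D$ with $\bfF^{(k)}(W)=V$.
\begin{enumerate}
\item The space of polynomials of degree at most $D$ vanishing on $W$ has a
basis of height at most $(2D)^C$, over any field of definition of $W$.
\item If $Y$ is a linear form with integer coefficients bounded by $M\ge1$,
then the irreducible relation between $X_1$ and $Y$ on $W$ has height at most
$(2D)^C\log(2M)$.
\item The function $X_1$ has degree at least $cD$ on $W$, and
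$D\le C\deg\bfF(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of $V$ at which $X_1$ is a root of unity have bounded height. Their
preimages on $W$ have bounded canonical height, so $W$ has infinitely many
points of height at most $C$. A polynomial vanishes on $W$ if and only if it
vanishes at these points. Now (1) and (2) follow from Cramer's rule. In (1) we
take the reduced echelon basis, which is Galois invariant.

For a branch at infinity $Q$ put $\delta_Q=\max_i(-\ord_QX_i/w_i)$, and let
$\delta(W)$ be the sum of the $\delta_Q$ over the branches of $W$. Then
$cD\le\delta(W)\le D$. Replacing $\bfX$ with $\bfF$ multiplies $\delta_Q$ by
$d$ and does not change the set of indices attaining the maximum. Hence
$$
d\,\delta(W)=\deg(\bfF|_W)\,\delta(\bfF(W)),
$$
which gives the second bound in (3). It also follows that the branches of $W$
above a diagonal branch $Q$ of $V$ are diagonal, and contribute the fraction
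$\delta_Q/\delta(V)$ of $\delta(W)$. This gives the first bound.
\end{proof}

\subsection{B\"ottcher coordinates}

We fix a number field $K_0$ over which $\bfF$ and $V$ are defined, and a finite
set $S_0$ of places of $\Q$ containing the Archimedean one. Let $\cO$ be the
ring of $S_0$-integers of $K_0$. We enlarge $K_0$ and $S_0$ finitely many
times, in terms of $\bfF$ and $V$ only. In particular, $\cO$ contains $1/d$
and the coefficients of $\bfF$.

We use the classical product of B\"ottcher. The function
$\theta_i=G_i/X_i^d$ is a linear combination of Laurent monomials of negative
weight. Let $u(\bfx)$ be the largest $v$-adic absolute value at $\bfx$ of these
monomials, or $0$ if there are none. For a small constant $c$, on the set
$$
\Omega_v=\{\bfx\in(\C_v^\times)^m\mid u(\bfx)<c\}
$$
we have $u(\bfF(\bfx))\le2u(\bfx)^d\le u(\bfx)^{3/2}$. Thus
$\bfF(\Omega_v)\subset\Omega_v$, and we can define on $\Omega_v$
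$$
b_i=\sum_{j\ge0}d^{-j-1}\log\bigl(1+\theta_i\circ\bfF^{(j)}\bigr),
\qquad z_i=X_i\exp(b_i).
$$
These functions satisfy
\begin{equation}\label{eq:Bott}
|b_i(\bfx)|_v\le Cu(\bfx)\le1/8\qquad\text{and}\qquad z_i\circ\bfF=z_i^d.
\end{equation}
The constants are uniform in $v$, because $|1/d|_v\le d$ and because the
exponential and the logarithm are inverse to each other on a disc of radius
$1/4$ at every place.

We write $\bfz=(z_1,\ldots,z_m)$ and
$s*\bfy=(s^{-w_1}y_1,\ldots,s^{-w_m}y_m)$.

\begin{lemma}\label{lem:inverse}
For every $M\ge1$ there is $\eps>0$ with the following property at all places.
If $M^{-1}\le|y_i|_v\le M$ for all $i$ and $0<|s|_v\le\eps$, then there is a
unique $\bfx\in\Omega_v$ with $\bfz(\bfx)=s*\bfy$. It is given by convergent
series
$$
x_i=s^{-w_i}y_i(1+\kappa_i(s,\bfy)),\qquad
\kappa_i\in s\,\cO[\bfy^{\pm1}][[s]],\qquad|\kappa_i|_v\le1/2.
$$
\end{lemma}

\begin{proof}
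By~\eqref{eq:Bott}, any solution has the form $x_i=s^{-w_i}y_ie^{-\beta_i}$
with $|\beta_i|_v\le1/8$, and the equations become $\beta_i=b_i(\bfx)$. The
right hand sides are analytic and $O_M(|s|_v)$ for $|\beta_i|_v\le1/4$. By
Cauchy's estimate they define a contraction of the polydisc of radius $1/8$
when $\eps$ is small. The same iteration converges $s$-adically. Since
$1/d\in\cO$, we have $\exp(b_i(s*\bfy))\in1+s\,\cO[\bfy^{\pm1}][[s]]$, which
gives the claim on the coefficients.
\end{proof}

By the theorems of Puiseux and Eisenstein, each branch at infinity of $V$ has
a parametrisation $\bfx(t)$ by Laurent series over $\cO$ that converge for
$0<|t|_v\le c$ at every place. Moreover, every $\bfx\in V(\C_v)$ with
$\|\bfx\|_v\ge C$ is a value of one of them. We then say that $\bfx$
\emph{lies on} that branch at $v$.

When working with a diagonal branch $Q$, we replace $\bfw$ with the vector of
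the orders of the poles at $Q$. This changes neither $\Omega_v$ nor $\bfz$. We
choose the parameter $t$ so that $z_1(\bfx(t))=t^{-w_1}$. Then
\begin{equation}\label{eq:branch}
z_i(\bfx(t))=t^{-w_i}\gamma_i\,\omega_i(t),\qquad
\gamma_i\in\cO^\times,\quad\omega_i\in1+t\,\cO[[t]],
\end{equation}
with $\gamma_1=1$ and $\omega_1=1$. We assume that $\cO$ contains the $w_1$th
roots of unity. We call $Q$ a \emph{torsion branch} if all $\omega_i=1$ and
all $\gamma_i$ are roots of unity.

\subsection{Points of small height}

The second part of the next lemma adapts an argument of~\cite{DFR}, where
regular polynomial maps of the plane are treated.

\begin{lemma}\label{lem:small}
Let $Q$ be a diagonal branch of $V$. If $Q$ is torsion, then $V$ is
preperiodic. Otherwise, there is $\eps_0>0$ such that only finitely many
$\bfx\in V(\Qb)$ satisfy $\hcan(\bfx)<\eps_0$.
\end{lemma}

\begin{proof}
If $Q$ is torsion, choose $j<j'$ with $\bfgamma^{d^j}=\bfgamma^{d^{j'}}$,
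where powers are taken coordinatewise. By~\eqref{eq:Bott} and
Lemma~\ref{lem:inverse}, both $\bfF^{(j)}(V)$ and $\bfF^{(j')}(V)$ contain
$\bfz^{-1}(s*\bfgamma^{d^j})$ for all small $s\neq0$. So these curves are
equal.

Suppose now that $\eps_0$ does not exist. The map $\bfF$ extends to a
polarised endomorphism of the weighted projective space $\PP(1,\bfw)$, acting
at infinity as the $d$th power map. By Zhang's
inequality~\cite[Theorem~1.10]{Zha}, a curve with essential minimum zero has
canonical height zero. We compute the height of the closure of $V$ with a
power of the coordinate defining the hyperplane at infinity,
see~\cite{CLT}. It is a linear combination, with positive coefficients, of the
canonical heights of the points at infinity of $V$ and of the integrals
$\int_Vg_v\,dd^cg_v$. All these terms are nonnegative, so they all vanish.

Thus the point $(0:\bfgamma)$ is preperiodic. Since $\gamma_1=1$, all
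$\gamma_i$ are roots of unity. Also, at an Archimedean place, $g_v|_V$ is
harmonic where it is positive. For small $t$,
$$
g_v(\bfx(t))=-\log|t|+\max_i\frac{\log|\omega_i(t)|}{w_i}.
$$
The last maximum is therefore harmonic near $t=0$. It is nonnegative because
$\omega_1=1$, and it vanishes at $0$, so it vanishes identically. By the
maximum principle all $\omega_i=1$, and $Q$ is torsion.
\end{proof}

\subsection{Gaps between returns}\label{sec:gaps}

If $V$ is preperiodic, then it meets the union of the curves $\bfF^{(r)}(V)$,
$r\ge1$, in a finite set. This set contains all points of an orbit on $V$
except possibly the first, and Theorem~\ref{thm:main} follows. So we assume
from now on that $V$ is not preperiodic. By Lemma~\ref{lem:small} it has no
torsion branch.

Consider an orbit with many points on $V$. These points are algebraic by
Lemma~\ref{lem:two}. After discarding a bounded number of them, we can assume
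that the orbit is $\bfx_n=\bfF^{(n)}(\bfx_0)$, with $\bfx_0\in V$ and
$\hcan(\bfx_0)\ge\eps_0$. Let $0=n_0<n_1<\ldots$ be the \emph{returns}, that
is, the indices $n$ with $\bfx_n\in V$. Put
$$
K=K_0(\bfx_0)\qquad\text{and}\qquad T=C_0^{\,n_1},
$$
where $C_0$ is a sufficiently large constant. The constants $c$ and $C$ do not
depend on $C_0$, so $T$ can be assumed large in terms of them. By
Lemma~\ref{lem:two},
\begin{equation}\label{eq:T}
[K:\Q]\le T,\qquad\h(\bfx_0)\le T,\qquad\hcan(\bfx_n)\ge T^{-1}d^n.
\end{equation}

\begin{lemma}\label{lem:gaps}
Let $\ell$ and $A$ be positive integers. If the number of returns exceeds a
bound depending only on $\bfF$, $V$, $C_0$, $\ell$ and $A$, then there are a
place $v$, a diagonal branch $Q$ and returns $\nu_0<\ldots<\nu_\ell$ such that
\begin{enumerate}
\item the points $\bfx_{\nu_j}$ belong to $\Omega_v$ and lie on $Q$ at $v$;
\item $\log|z_1(\bfx_n)|_v\ge T^{-3}\,\hcan(\bfx_n)$ for all $n\ge\nu_0$;
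\item $\nu_{j}-\nu_{j-1}\ge\exp(T^A)$ for $j=1,\ldots,\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:two} gives $\eps_0d^{n_j}\le C^{n_{j+1}-n_j}$, and so
$n_{j+1}\ge(1+c)n_j$. After a bounded number of returns we thus reach a return
$n_*$ with $d^{n_*}\ge T^{20}$.

Fix a diagonal branch $Q_0$ and a nonconstant function $\psi\in K_0(V)$ whose
only pole is $Q_0$. We can assume that $\psi$ is integral over $\cO[\bfX]$. On
$V$ we have $\h(\psi(\bfx))\ge c\,\hcan(\bfx)-C$. The number
$\psi(\bfx_{n_*})$ is integral above every prime outside $S_0$ above which
$\bfx_0$ is integral. By~\eqref{eq:T}, this leaves at most $CT^2$ places of
$\Q$. Hence there is a place $v$ with
$$
\log|\psi(\bfx_{n_*})|_v\ge cT^{-2}\,\hcan(\bfx_{n_*}).
$$
Now $\psi$ is bounded on bounded sets and on the other branches. So
$\bfx_{n_*}=\bfx(t_*)$ lies on $Q_0$ at $v$, with
$$
\Lambda=-\log|t_*|_v\ge cT^{-2}\,\hcan(\bfx_{n_*})\ge T.
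$$
Therefore $\bfx_n\in\Omega_v$ and the inequality in (2) holds for all
$n\ge n_*$.

For these $n$, the logarithm of the absolute value of the $i$th coordinate of
$\bfx_n$ is $d^{n-n_*}(w_i\Lambda+O(1))$. Since $V$ has finitely many branches
and $\Lambda$ is large, for every return $n\ge n_*$ the point $\bfx_n$ lies on
a diagonal branch. Its parameter satisfies
\begin{equation}\label{eq:t}
-\log|t|_v\ge T^{-5}d^n\ge d^{n/2}.
\end{equation}
We keep only the returns on the branch $Q$ that occurs most often.

Put $\rho_i=z_i^{w_1}/z_1^{w_i}$. Then $\rho_i\circ\bfF=\rho_i^d$, and
$\rho_i(\bfx(t))=(\gamma_i\omega_i(t))^{w_1}$ on $Q$. If all $\omega_i=1$, then
two returns on $Q$ force all $\gamma_i$ to be roots of unity, which is
excluded. So some $\omega_i-1$ has finite order $\mu\ge1$, and
$\lambda(t)=w_1\log\omega_i(t)$ satisfies
$$
c|t|_v^\mu\le|\lambda(t)|_v\le C|t|_v^\mu
$$
for small $t$.

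Let $n<n'<n''$ be returns on $Q$, with parameters $t,t',t''$. Put
$M=d^{n'-n}$ and $M'=d^{n''-n'}$, and
$$
a=M(M'-1),\qquad a'=1-MM',\qquad a''=M-1.
$$
Then $a+a'+a''=0$ and $a+Ma'+MM'a''=0$. Hence
$$
\exp\bigl(a\lambda(t)+a'\lambda(t')+a''\lambda(t'')\bigr)
=\rho_i(\bfx_n)^a\rho_i(\bfx_{n'})^{a'}\rho_i(\bfx_{n''})^{a''}=1.
$$
Suppose that $MM'\le|t|_v^{-1/4}$. Then the argument of the exponential is
small, and so it is zero. Its first term has absolute value at least
$c|t|_v^{\mu+1/4}$. Since $|t''|_v\le|t'|_v=|t|_v^M\le|t|_v^2$, the other two
have absolute value at most $C|t|_v^{2\mu-1/4}$. This is impossible.

Thus $MM'>|t|_v^{-1/4}$, and~\eqref{eq:t} gives $n''-n\ge c\,d^{n/2}$. We now
take every second return on $Q$. After a bounded number of them, all gaps
exceed $\exp(T^A)$.
\end{proof}

\subsection{Pulling back the curve}

Let $v$, $Q$ and $\nu_j$ be as in Lemma~\ref{lem:gaps}, and put
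$$
B=T^{20},\qquad k_0=\lfloor\exp(T^A)/3\rfloor,\qquad
\Gamma=\{\gamma_i\xi\mid 1\le i\le m,\ \xi^{w_1}=1\}.
$$

\begin{lemma}\label{lem:pull}
If $A$ is large enough in terms of $\bfF$ and $V$, then for every
$\nu\in\{\nu_1,\ldots,\nu_\ell\}$ there are $k\le k_0$, a geometrically
irreducible curve $W$ over $K$, and an arc $\bfX(s)$ on $W$ such that
\begin{enumerate}
\item $\bfF^{(k)}(W)=V$ and $B<\deg W\le CB$;
\item $X_i(s)=s^{-w_i}(\eta_i+O(s))$, where $\eta_1=1$,
$\eta_i^{d^k}\in\Gamma$ and $[K(\eta_i):K]\le CB$;
\item the series $s^{w_i}X_i(s)$ have coefficients in
$\cO[\eta_1^{\pm1},\ldots,\eta_m^{\pm1}]$, and at every place they converge and
are bounded by $C$ on the disc of radius $c$;
\item at the place $v$ we have $\bfx_{\nu-k}=\bfX(s_*)$ for some $s_*$ with
$s_*^{-w_1}=z_1(\bfx_{\nu-k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N=d^k$, $\xi^{w_1}=1$, $\eta_1=1$ and $\eta_i^N=\gamma_i\xi^{-w_i}$,
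define
\begin{equation}\label{eq:arc}
y_i(s)=\eta_i\,\omega_i(\xi s^N)^{1/N},\qquad
\bfX(s)=\bfz^{-1}(s*\bfy(s)).
\end{equation}
At every place, $c\le|\eta_i|\le C$ and
$|N^{-1}\log\omega_i(\xi s^N)|\le CN|s|^N\le C|s|$ for $|s|\le c$. So
Lemma~\ref{lem:inverse} applies and gives (3), with constants independent of
$k$. By~\eqref{eq:Bott}, \eqref{eq:branch} and the uniqueness in that lemma,
$\bfF^{(k)}(\bfX(s))=\bfx(\xi s^N)$. In the same way, $\bfF$ maps the
arc~\eqref{eq:arc} to the arc with data $k-1$, $\xi$, $\eta_i^d$, evaluated at
$s^d$.

Write $\bfx_\nu=\bfx(t)$ and first take $k=k_0$. As $\nu-k_0\ge\nu_0+2k_0$, the
point $\bfx_{\nu-k_0}$ lies in $\Omega_v$. Choose $s_*$ with
$s_*^{-w_1}=z_1(\bfx_{\nu-k_0})$, which is small by Lemma~\ref{lem:gaps}(2).
Taking $N$th powers gives $t=\xi s_*^N$ with $\xi^{w_1}=1$, and then
$\bfz(\bfx_{\nu-k_0})=s_**\bfy(s_*)$ for suitable roots $\eta_i$. Hence
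$\bfx_{\nu-k_0}=\bfX(s_*)$.

Applying $\bfF$ repeatedly, we get for each $k\le k_0$ an arc~\eqref{eq:arc}
satisfying (4). Its Zariski closure $W_k$ is an irreducible curve over $\Qb$,
with $W_0=V$ and $\bfF(W_k)=W_{k-1}$.

If $\deg W_k\le CB$, then $W_k$ is defined over $K$. Indeed, otherwise the
$K$-rational point $\bfx_{\nu-k}$ lies on $W_k$ and on a different conjugate
curve. A curve of degree $D$ is cut out by polynomials of degree at most $D$.
So Lemma~\ref{lem:curves}(1) and the arithmetic B\'ezout inequality give
$\h(\bfx_{\nu-k})\le T^C$, contradicting~\eqref{eq:T}.

There are at most $\exp(T^C)$ algebraic numbers of degree at most $T$ and
height bounded by a fixed power of $T$. By Lemma~\ref{lem:curves}(1), at most
$\exp(T^C)$ distinct curves $W_k$ thus have degree at most $B$. The curves
$W_k$ are pairwise distinct, since $W_k=W_{k'}$ with $k<k'$ gives
$\bfF^{(k'-k)}(V)=V$. So, for large $A$, there is a first $k\le k_0$ with
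$\deg W_k>B$. By Lemma~\ref{lem:curves}(3), the curve $W=W_k$ satisfies (1),
and hence it is defined over $K$.

Finally, $\eta_i^{w_1}$ is the value of $X_i^{w_1}/X_1^{w_i}$ at a branch at
infinity of $W$. There are at most $\deg W$ such branches, and so
$[K(\eta_i):K]\le w_1\deg W$.
\end{proof}

The uniformity in Theorem~\ref{thm:main} comes from the following bound.

\begin{lemma}\label{lem:field}
Let $E$ be the field generated over $K$ by the numbers $\eta_i$ of
Lemma~\ref{lem:pull} for all $\nu=\nu_1,\ldots,\nu_\ell$. Then
$[E:\Q]\le B^{C_1}$, with an integer $C_1$ that depends on $\bfF$ and $V$ but
not on $\ell$.
\end{lemma}

\begin{proof}
Each generator $\eta$ comes with a power $N$ of $d$ such that
$\eta^N\in\Gamma$. For each $\gamma\in\Gamma$ that occurs, choose a generator
$\eta_\gamma$ whose exponent $N_\gamma$ is the largest. Any other generator
with $\eta^N=\gamma$ equals $\zeta\eta_\gamma^{N_\gamma/N}$, where $\zeta^N=1$
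and $[\Q(\zeta):\Q]\le T(CB)^2$.

All prime factors of the order $M$ of $\zeta$ divide $d$, so
$M\le d\varphi(M)\le dT(CB)^2$. Working one prime at a time, we see that the
least common multiple of all these orders is at most $(dT(CB)^2)^d$. Therefore
$$
[E:\Q]\le T\,(CB)^{\#\Gamma}\,\bigl(dT(CB)^2\bigr)^d\le B^{C_1}.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use Roth's lemma in the form of~\cite[Lemma~6.3.7]{BoGu}.

\begin{lemma}\label{lem:Roth}
Let $P\in\Qb[U_1,\ldots,U_\ell]$ be nonzero, of degree at most $r_j\ge1$ in
$U_j$. Let $u_1,\ldots,u_\ell\in\Qb$ and $0<\sigma\le1/2$. Assume that, for
all $j$,
$$
r_{j+1}\le\sigma r_j\qquad\text{and}\qquad
r_j\h(u_j)\ge\sigma^{-1}(\h(P)+4\ell r_1).
$$
Then $P$ has a derivative of some order $(\mu_1,\ldots,\mu_\ell)$, with
$\sum\mu_j/r_j\le2\ell\sigma^{1/2^{\ell-1}}$, that does not vanish at
$(u_1,\ldots,u_\ell)$.
\end{lemma}

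Fix $\ell=2C_1+2$, and $A$ as in Lemma~\ref{lem:pull}. By~\S\ref{sec:gaps}, it
suffices to show that the conclusion of Lemma~\ref{lem:gaps} leads to a
contradiction.

For $j=1,\ldots,\ell$, Lemma~\ref{lem:pull} gives an integer $k_j$, a curve
$W_j$, and an arc on $W_j$ passing through $\bfp_j=\bfx_{\nu_j-k_j}$ at a
parameter $s_j^*$. Put $H_j=\hcan(\bfp_j)$ and $H=H_1$. The ratios
$H_{j+1}/H_j$ are powers of $d$, and
\begin{equation}\label{eq:sep}
H\ge d^{k_0},\qquad H_{j+1}/H_j\ge d^{k_0}.
\end{equation}
Note that $d^{k_0}$ exceeds any fixed power of $T$.

Let $D$ tend to infinity through integers for which all $D_j=DH/H_j$ are
integers. Below, the terms $O(1)$ and $o(D)$ may depend on everything except
$D$. With $g=\log|z_1(\bfp_1)|_v$, \eqref{eq:Bott} and Lemma~\ref{lem:gaps}
give
\begin{equation}\label{eq:g}
|s_j^*|_v^{w_1D_j}=e^{-Dg}\quad\text{for all }j,\qquad g\ge T^{-3}H.
\end{equation}

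\medskip\noindent\emph{Step 1: plane models.}
Let $U_j$ be the function $X_1$ on $W_j$, and let $q_j$ be its degree. By
Lemma~\ref{lem:curves}(3), $cB\le q_j\le CB$. Choose a linear form with integer
coefficients bounded by $B^C$ that generates $K(W_j)$ over $K(U_j)$. Multiply
it by the leading coefficient of its irreducible equation over $K[U_j]$, and
call the result $Y_j$. By Lemma~\ref{lem:curves}(2), there is an absolutely
irreducible relation $\Phi_j(U_j,Y_j)=0$ over $K$, monic of degree $q_j$ in
$Y_j$, of total degree and height at most $T^C$.

Put $u_j=U_j(\bfp_j)\in K$. By~\eqref{eq:Liou} and Lemma~\ref{lem:gaps}(2),
\begin{equation}\label{eq:u}
T^{-5}H_j\le\h(u_j)\le CH_j.
\end{equation}
The roots of the discriminant of $\Phi_j$ with respect to $Y_j$ have height at
most $T^C$, so $u_j$ is not one of them. Hence, near $\bfp_j$,
$$
Y_j=\sum_{r\ge0}a_{j,r}(U_j-u_j)^r,\qquad a_{j,r}\in K.
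$$
We apply the local Eisenstein theorem~\cite[Theorem~11.4.1]{BoGu} to $\Phi_j$,
translated to the point $\bfp_j$. It gives numbers $M_{j,v'}\ge1$, indexed by
the places $v'$ of $K$, with
\begin{equation}\label{eq:Eis}
|a_{j,r}|_{v'}\le M_{j,v'}^{\,r+1},\qquad
\sum_{v'}\frac{[K_{v'}:\Q_{v'}]}{[K:\Q]}\log M_{j,v'}\le T^{C_2}H_j,
\end{equation}
where $C_2$ depends only on $\bfF$ and $V$.

\medskip\noindent\emph{Step 2: the auxiliary function.}
Let $R$ be a linear combination, with unknown integer coefficients, of the
monomials
$$
\prod_{j=1}^\ell U_j^{\alpha_j}Y_j^{\beta_j},\qquad
0\le\alpha_j\le D_j,\quad0\le\beta_j<q_j.
$$
These monomials are linearly independent on $W_1\times\cdots\times W_\ell$,
and there are at least $(cB)^\ell\prod D_j$ of them.

Substituting the $\ell$ arcs turns $R$ into a Laurent series in
$s_1,\ldots,s_\ell$ over $E$. For large $D$, its pole in $s_j$ has order at
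most $2w_1D_j$. Put $\tau=T^5=B^{1/4}$. We require the coefficient of
$\prod s_j^{i_j}$ to vanish whenever $i_j\le\tau w_1D_j$ for all $j$. By
Lemma~\ref{lem:field}, this amounts to at most
$$
B^{C_1}\bigl((\tau+3)w_1\bigr)^\ell\prod D_j
$$
linear equations over $\Q$. The number of unknowns is larger by a factor of at
least $B^{\ell/2-C_1}=B$.

By Lemma~\ref{lem:pull}(3) and Cauchy's estimate, the height of this linear
system is at most $C\tau D+o(D)$. Siegel's lemma~\cite[\S2.9]{BoGu} now gives a
solution $R\ne0$ whose coefficients are integers bounded by
$\exp(C\tau D+o(D))$.

\medskip\noindent\emph{Step 3: a nonzero Taylor coefficient.}
Let $P\in K[U_1,\ldots,U_\ell]$ be the norm of $R$, and put
$q=q_1\cdots q_\ell\le T^C$. Then $P\neq0$. Moreover, $P$ is a form of degree
$q$, independent of $D$, in the coefficients of $R$ as a polynomial in the
$Y_j$. So, for large $D$,
$$
\deg_{U_j}P\le2qD_j\qquad\text{and}\qquad\h(P)\le T^CD.
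$$
By~\eqref{eq:sep} and~\eqref{eq:u}, Lemma~\ref{lem:Roth} applies with
$r_j=2qD_j$ and with $\sigma$ any fixed negative power of $T$. We choose this
power so that $4q\ell\sigma^{1/2^{\ell-1}}\le T^{-C_2}$.

On $W_1\times\cdots\times W_\ell$, the quotient $P/R$ is a polynomial in the
$U_j$ and $Y_j$. Hence the Taylor expansion of $R$ at
$(\bfp_1,\ldots,\bfp_\ell)$ contains a term
$$
\beta\prod_{j=1}^\ell(U_j-u_j)^{\mu_j}\qquad\text{with}\quad
\beta\in K^\times,\quad\sum_{j=1}^\ell\frac{\mu_j}{D_j}\le T^{-C_2}.
$$
We estimate $\beta$ at every place using~\eqref{eq:Eis}. Since $D_jH_j=DH$ and
$H\ge\tau$, we obtain
\begin{equation}\label{eq:hbeta}
\begin{split}
\h(\beta)&\le C\tau D+\sum_{j=1}^\ell
\bigl(D_j\h(u_j)+\mu_jT^{C_2}H_j\bigr)+o(D)\\
&\le CDH.
\end{split}
\end{equation}

\medskip\noindent\emph{Step 4: the estimate at $v$.}
By Lemma~\ref{lem:pull}(3), the power series $R\prod s_j^{2w_1D_j}$ is bounded
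by $\exp(C\tau D+o(D))$ on the polydisc of radius $c$. Each of its monomials is
divisible by $s_j^{(\tau+2)w_1D_j}$ for some $j$. By Cauchy's estimate
and~\eqref{eq:g}, on the polydisc $|s_j-s_j^*|_v\le|s_j^*|_v/2$ we thus have
$$
\log|R|_v\le-(\tau+2-2\ell)Dg+C\tau D+o(D)\le-\tau Dg/2.
$$

Now $U_j=s_j^{-w_1}(1+\cdots)$, and $|u_j|_v$ is large. So $s_j\mapsto U_j$ has
an analytic inverse on the disc $|U_j-u_j|_v\le1$, with values in the disc
$|s_j-s_j^*|_v\le|s_j^*|_v/2$. Applying Cauchy's estimate once more, we get
$$
\log|\beta|_v\le-\tau Dg/2\le-T^2DH/2.
$$
On the other hand, \eqref{eq:Liou}, \eqref{eq:T} and~\eqref{eq:hbeta} give
$\log|\beta|_v\ge-CTDH$. Since $T$ is large, this is a contradiction, and the
first assertion of the theorem follows.

For the second assertion, note that a point which is not periodic occurs at
most once in an orbit.

\section{Orbits of Generic Systems on Varieties}

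\subsection{Definitions and main results}

Fix $1\le e\le m$ and positive integers $d_1\ge\ldots\ge d_m$ and
$D_1,\ldots,D_e$. Let $\mathcal S$ be the affine space of tuples
$$
(\bfF,\bfP)=(F_1,\ldots,F_m,P_1,\ldots,P_e),\qquad
\deg F_i\le d_i,\quad\deg P_i\le D_i.
$$
Let $V(\bfP)$ be the variety $P_1=\ldots=P_e=0$. We call a tuple $L$-uniformly
bounded if the pair $(\bfF,V(\bfP))$ is.

\begin{theorem}\label{thm:generic}
There is a nonempty Zariski open set $\mathcal U\subset\mathcal S$ such that,
for every compact set $\mathcal K\subset\mathcal U(\C)$, there is $\Lambda>1$
with the following property. Let $(\bfG,\bfP)\in\mathcal K$ and
$\lambda_1\ge\ldots\ge\lambda_m\ge\Lambda$, and put $F_i=\lambda_iG_i$.
\begin{enumerate}
\item If $\lambda_i\ge\Lambda\lambda_{i+1}$ for all $i<m$, then $(\bfF,\bfP)$
is $\lfloor m/e\rfloor$-uniformly bounded.
\item If $\lambda_i\ge\Lambda\lambda_{i+1}$ whenever $d_i=d_{i+1}$, then
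$(\bfF,\bfP)$ is $\lceil m/e\rceil$-uniformly bounded.
\end{enumerate}
\end{theorem}

Let $\mathcal S_\Z(H)$ be the set of tuples with integer coefficients in
$[-H,H]$. Let $\mathcal S_\Q(H)$ be the set of tuples in which each coefficient
is a rational number with numerator and denominator in $[-H,H]$.

\begin{cor}\label{cor:generic}
With notation as above, the following hold.
\begin{enumerate}
\item All tuples outside a countable union of proper subvarieties of
$\mathcal S$ are $\lfloor m/e\rfloor$-uniformly bounded, and this bound cannot
be lowered.
\item The proportion of $\lfloor m/e\rfloor$-uniformly bounded tuples in
$\mathcal S_\Q(H)$ is bounded away from $0$ as $H\to\infty$.
\item If $d_1>\ldots>d_m$, then the proportion of $\lceil m/e\rceil$-uniformly
bounded tuples in $\mathcal S_\Z(H)$ tends to $1$.
\end{enumerate}
\end{cor}

In the plane we can also treat almost all systems of equal degrees.

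\begin{theorem}\label{thm:plane}
Let $m=2$, $e=1$ and $d_1\ge d_2\ge2$. Then the proportion of $2$-uniformly
bounded tuples in $\mathcal S_\Q(H)$ tends to $1$ as $H\to\infty$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:generic}}

We show that every orbit moves down a flag of linear spaces, and that a visit
to $V(\bfP)$ forces it to descend.

Let $G_i^\h$ and $P_i^\h$ be the homogenisations, of degrees $d_i$ and $D_i$,
with a new variable $X_0$. Put $\Pi_{m+1}=\PP^m$ and
$$
\Pi_j=\{X_0=X_{j+1}=\ldots=X_m=0\},\qquad j=1,\ldots,m,
$$
so that $\dim\Pi_j=j-1$. We define $\mathcal U$ by two conditions:
\begin{enumerate}
\item[(a)] for $j\le m$, the forms $G_1^\h,\ldots,G_j^\h$ have no common zero
on $\Pi_j$;
\item[(b)] for $1\le i\le j\le m+1$ with $j-i<e$, the forms
$G_1^\h,\ldots,G_{i-1}^\h$, $P_1^\h,\ldots,P_e^\h$ have no common zero on
$\Pi_j$.
\end{enumerate}
Each condition involves at least $j$ forms on a space of dimension $j-1$, so
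$\mathcal U$ is open and nonempty.

For $\bfx\in\C^m$ put $\|\bfx\|=\max\{1,|x_1|,\ldots,|x_m|\}$ and
$\widetilde\bfx=(1,\bfx)/\|\bfx\|$. Given $\delta>0$, we say that $\bfx$ is
\emph{near} $\Pi_j$ if the coordinates defining $\Pi_j$ have absolute value at
most $\delta$ at $\widetilde\bfx$. Let $\iota(\bfx)$ be the least $i$ with
$|G_i^\h(\widetilde\bfx)|\ge\delta$, or $m+1$ if there is none. By (a), (b) and
compactness, we can fix $\delta<1$ such that, throughout $\mathcal K$, every
point $\bfx$ near $\Pi_j$ satisfies
\begin{equation}\label{eq:drop}
\iota(\bfx)\le j,\qquad\text{and}\qquad
\iota(\bfx)\le j-e\quad\text{if }\bfx\in V(\bfP).
\end{equation}
Let $M\ge1$ bound all $|G_i^\h(\widetilde\bfx)|$ on $\mathcal K$, and put
$\Lambda=M\delta^{-3}$.

Suppose that $i=\iota(\bfx)\le m$. Then
\begin{equation}\label{eq:large}
|F_i(\bfx)|\ge\delta\lambda_i\|\bfx\|^{d_i}\ge M\delta^{-2},
\end{equation}
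so $\bfF(\bfx)$ is near $\Pi_m$. Moreover, for $l>i$,
$$
\frac{|F_l(\bfx)|}{|F_i(\bfx)|}\le
\frac{M\lambda_l}{\delta\lambda_i}\,\|\bfx\|^{d_l-d_i}.
$$
In case (1) this is at most $\delta$, and so $\bfF(\bfx)$ is near
$\Pi_{\iota(\bfx)}$. This is also trivially true if $\iota(\bfx)=m+1$.
By~\eqref{eq:drop}, along any orbit the sequence of positive integers
$$
m+1,\ \iota(\bfx_0),\ \iota(\bfx_1),\ \ldots
$$
is nonincreasing, and it drops by at least $e$ at each visit to $V(\bfP)$.
This proves (1).

In case (2), the point $\bfF(\bfx)$ is still near $\Pi_{\iota(\bfx)}$, unless
$\iota(\bfx)\le m$ and $\|\bfx\|<M\delta^{-2}$. By~\eqref{eq:drop}
and~\eqref{eq:large}, this exception can only occur at the first point of the
orbit with $\iota\le m$. If it occurs, we replace the value of $\iota$ at this
point with $m$. No earlier point lies in $V(\bfP)$, and the previous argument
applies to all later points. So the number of visits is at most
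$1+\lfloor(m-1)/e\rfloor=\lceil m/e\rceil$.

\subsection{Proof of Corollary~\ref{cor:generic}}

Apply Theorem~\ref{thm:generic}(1) to a closed ball around a real point of
$\mathcal U$. We obtain a Euclidean open set of
$\lfloor m/e\rfloor$-uniformly bounded tuples that contains real points. This
gives (2).

Given $\lfloor m/e\rfloor+1$ distinct times, the tuples for which some orbit
visits $V(\bfP)$ at all these times form a constructible set. It misses the
above open set, so it is not Zariski dense. This gives the bound in (1).

To see that it is optimal, take $P_i=X_i$, with $F_i=X_{i+e}$ for $i\le m-e$
and $F_i=0$ otherwise. The equations $\bfP\circ\bfF^{(n)}=0$, for
$0\le n<\lfloor m/e\rfloor$, are then independent linear equations. By the
implicit function theorem they remain solvable for all nearby tuples, and hence
on a Zariski open dense set.

For (3), apply Theorem~\ref{thm:generic}(2) to $(\bfF/H,\bfP/H)$ with all
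$\lambda_i=H$. The set $\mathcal K$ can be taken to be a finite union of boxes
filling all but an arbitrarily small part of the cube of real tuples with
coefficients in $[-1,1]$.

\subsection{Proof of Theorem~\ref{thm:plane}}

Write the variables as $X,Y$, and put $P=P_1$ and $D=D_1$. We call a prime $p$
\emph{suitable} for the tuple if
\begin{itemize}
\item the coefficient $a$ of $X^{d_1}$ in $F_1$ is the only coefficient of the
tuple that is not $p$-integral;
\item the coefficients of $X^D$ and $Y^D$ in $P$ are $p$-adic units;
\item $P(0,Y)$ is irreducible modulo $p$, and its roots are not in $f(\F_q)$,
where $q=p^D$ and $f\in\F_p[Y]$ is the reduction of $F_2(0,Y)$.
\end{itemize}

We first show that one suitable prime is enough. Extend $|\cdot|_p$ to $\C$,
and call a point $(x,y)$ \emph{horizontal} if $|x|_p\ge\max\{1,|y|_p\}$. At
such a point
$$
|F_1|_p=|a|_p|x|_p^{d_1}>\max\{1,|F_2|_p\}.
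$$
So all later points of the orbit are horizontal, with strict inequality. The
term $X^D$ dominates $P$ at these points. Hence, among the horizontal points of
an orbit, only the first can lie in $V(P)$.

The other points form an initial segment of the orbit. Let $(x,y)\in V(P)$
belong to it. Then $|y|_p\le1$, as otherwise $Y^D$ dominates $P$, and so
$|x|_p<1$. The same two inequalities hold for the rest of the segment, along
which the residue of the second coordinate evolves by $f$. The residue of $y$
is a root of $P(0,Y)$ in $\F_q$. All later residues lie in $f(\F_q)$, and thus
are not roots. So the segment visits $V(P)$ at most once, and the tuple is
$2$-uniformly bounded.

Suitability depends only on the residues of the coefficients in
$\PP^1(\F_p)$. For any finite set of primes, these residues are asymptotically
uniform and independent in $\mathcal S_\Q(H)$. Since $\sum1/p$ diverges, it
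suffices to show that a large prime $p$ is suitable with probability $\gg1/p$.

The first two conditions hold with probability $(1+o(1))/p$. A generic
polynomial of degree $d_2$ has the symmetric group as its monodromy group.
So, by the Bertini--Noether theorem, $(f(Y)-f(Z))/(Y-Z)$ is absolutely
irreducible for all but a fraction $O(1/p)$ of the polynomials $f$. For such
$f$, the Weil bound gives $q+O(q^{1/2})$ pairs $y\ne z$ in $\F_q$ with
$f(y)=f(z)$. A fibre of size $r$ contributes $r(r-1)\le d_2(r-1)$ pairs, and
therefore
$$
q-\#f(\F_q)\ge q/d_2+O(q^{1/2}).
$$
The complement of $f(\F_q)$ is Galois stable, and only $O(q^{1/2})$ of its
elements lie in proper subfields. So the third condition holds for $\gg q$
monic polynomials of degree $D$, which concludes the proof.

\section{Orbits on Varieties Modulo Primes}

Let $\bfF\in\Z[\bfX]^m$, and let $V$ be defined by $P_1,\ldots,P_s\in\Z[\bfX]$.
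For a prime $p$, let $V_p$ be the variety defined by the reductions of these
polynomials. The following result makes the conclusion
of~\cite[Theorem~6.2]{DOSS} unconditional for our systems. The deduction is
the one used there, except that we allow $V$ to contain periodic points.

\begin{theorem}\label{thm:modp}
Assume that $(\bfF,V)$ is one of the pairs for which
Theorem~\ref{thm:main} or Theorem~\ref{thm:generic} gives a bound $L$. Then
there is $C=C(\bfF,V)$ such that, for every $M\ge1$, there is a positive
integer $\mathfrak B$ with
$$
\log\mathfrak B\le C^M
$$
and with the following property. If $p\nmid\mathfrak B$ and the first $N$
points of an orbit in $\overline\F_p^{\,m}$ are distinct, then at most
$L\lceil N/M\rceil$ of them lie in $V_p$.
\end{theorem}

\begin{proof}
Choose times $0\le k_0<\ldots<k_L<M$, and a coordinate $i(a,b)$ for each pair
$0\le a<b\le L$. Consider the equations $P_l\circ\bfF^{(k_a)}=0$, for all $l$
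and $a$, together with
$$
X_0\prod_{a<b}\bigl(F_{i(a,b)}^{(k_a)}-F_{i(a,b)}^{(k_b)}\bigr)=1.
$$
This system has no complex solution, and its degree and height are at most
$C^M$. By~\cite[Theorem~2.1]{DOSS}, it has no solution over $\overline\F_p$
unless $p$ divides a positive integer whose logarithm is polynomially bounded
in this degree and height. We take $\mathfrak B$ to be the product of these
integers over the $O(M^{L+1})$ choices, and cut the orbit into blocks of
length $M$.
\end{proof}

In particular, for a small constant $c>0$, any $c\log\log p$ consecutive
distinct points of an orbit modulo a large prime $p$ include at most $L$ points
of $V_p$. For almost all primes, the same holds with $c\log p$ points.

\section{Some remarks}\label{sec:rem}

The diagonal shape of the system is essential in Lemma~\ref{lem:field}. For a
general leading part, the branches at infinity of the curves $W_j$ lie above
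iterated preimages under a general endomorphism of $\PP^{m-1}$. The degree of
the compositum of their fields of definition can then be as large as the
product of the degrees, and the count in Step~2 fails. The same difficulty
arises for curves with no diagonal branch. Our method gives no uniform bound in
these cases.

The constant $L$ in Theorem~\ref{thm:main} depends on the coefficients of
$\bfF$ and $V$, in particular through Lemma~\ref{lem:small}. In view
of~\cite{Schm}, it is natural to ask whether it can be bounded in terms of $m$
and the degrees alone.

Finally, for $m\ge3$ and equal degrees, Corollary~\ref{cor:generic} only gives
a positive proportion of pairs over $\Q$. Whether almost all such pairs are
uniformly bounded remains open.

\begin{thebibliography}{99}

\bibitem{BGS} J. P. Bell, D. Ghioca and M. Satriano,
\emph{Dynamical uniform bounds for fibers and a gap conjecture},
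arXiv:1906.08683.

\bibitem{BGT} J. P. Bell, D. Ghioca and T. J. Tucker,
\emph{The dynamical Mordell--Lang problem for \'etale maps},
Amer. J. Math. \textbf{132} (2010), 1655--1675.

\bibitem{Bom} E. Bombieri,
\emph{Effective Diophantine approximation on $\mathbb G_m$},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{20} (1993), 61--89.

\bibitem{BoGu} E. Bombieri and W. Gubler,
\emph{Heights in Diophantine geometry}, Cambridge Univ. Press, 2006.

\bibitem{CLT} A. Chambert-Loir and A. Thuillier,
\emph{Mesures de Mahler et \'equidistribution logarithmique},
Ann. Inst. Fourier \textbf{59} (2009), 977--1014.

\bibitem{DOSS} C. D'Andrea, A. Ostafe, I. E. Shparlinski and M. Sombra,
\emph{Reductions modulo primes of systems of polynomial equations and
algebraic dynamical systems},
Trans. Amer. Math. Soc. \textbf{371} (2019), 1169--1198.

\bibitem{DFR} R. Dujardin, C. Favre and M. Ruggiero,
\emph{On the dynamical Manin--Mumford conjecture for plane polynomial maps},
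arXiv:2312.14817.

\bibitem{Fak} N. Fakhruddin,
\emph{The algebraic dynamics of generic endomorphisms of $\PP^n$},
Algebra Number Theory \textbf{8} (2014), 587--608.

\bibitem{GTZ1} D. Ghioca, T. J. Tucker and M. E. Zieve,
\emph{Intersections of polynomial orbits, and a dynamical Mordell--Lang
conjecture}, Invent. Math. \textbf{171} (2008), 463--483.

\bibitem{GTZ2} D. Ghioca, T. J. Tucker and M. E. Zieve,
\emph{Linear relations between polynomial orbits},
Duke Math. J. \textbf{161} (2012), 1379--1410.

\bibitem{KPS} T. Krick, L. M. Pardo and M. Sombra,
\emph{Sharp estimates for the arithmetic Nullstellensatz},
Duke Math. J. \textbf{109} (2001), 521--598.

\bibitem{OstSha} A. Ostafe and M. Sha,
\emph{On the quantitative dynamical Mordell--Lang conjecture},
J. Number Theory \textbf{156} (2015), 161--182.

\bibitem{Schm} W. M. Schmidt,
\emph{The zero multiplicity of linear recurrence sequences},
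Acta Math. \textbf{182} (1999), 243--282.

\bibitem{SiVi} J. H. Silverman and B. Viray,
\emph{On a uniform bound for the number of exceptional linear subvarieties in
the dynamical Mordell--Lang conjecture}, arXiv:1109.0207.

\bibitem{Xie} J. Xie,
\emph{The dynamical Mordell--Lang conjecture for polynomial endomorphisms of
the affine plane}, Ast\'erisque \textbf{394} (2017).

\bibitem{YZ1} S. Yang and A. Zheng,
\emph{Local height arguments toward the dynamical Mordell--Lang conjecture},
arXiv:2605.11676.

\bibitem{YZ2} S. Yang and A. Zheng,
\emph{On the DML(1) property for regular endomorphisms of affine spaces: the
$\mathbb G_m$-case}, arXiv:2609.29107.

\bibitem{YZ3} S. Yang and A. Zheng,
\emph{On the DML(1) property for regular endomorphisms of affine spaces:
multiplicities of points at infinity}, arXiv:2610.05850.

\bibitem{Zha} S.-W. Zhang,
\emph{Small points and adelic metrics},
J. Algebraic Geom. \textbf{4} (1995), 281--300.

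\end{thebibliography}

\end{document}
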